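\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\HH}{{\cal H}}
\newcommand{\result}[2]{\medskip\noindent{\bf RESULT #1.} {\it #2}\medskip}

\begin{document}

\title{Exact physical states of topological $\cal M$ theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We carry through the canonical quantization of topological $\cal M$ theory
proposed by Smolin, and find exact physical states of non-zero volume. His
conjectured constraints are shown to be the Legendre transform of Hitchin's
action, in either signature. His algebra of surfaces and fluxes has no
covariant definition on piecewise smooth surfaces, but a smeared version
exists and has exactly one diffeomorphism invariant state. In this
representation we construct the polynomial Hamiltonian constraint on networks
of surfaces with normal crossings, for a family of regulators labeled by a
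winding number $m$. Every invariant wavefunction on networks without spherical
sheets extends, by a product formula, to a solution of the constraint at all
points of space. For $m\geq2$ and small enough $\hbar$ there is an infinite
dimensional space of normalizable solutions, with unbounded total volume.
In a normalizable solution the volume of a single vertex is bounded, and we
determine the bound up to a numerical factor.
\end{abstract}

\tableofcontents

\section{Introduction}

A canonical theory of quantum geometry has to supply solutions of its
constraints, and some of them have to carry volume. In loop quantum gravity
(LQG) the second requirement proved much harder than the first. The early loop
solutions~\cite{JS} were degenerate, and it took the construction of
\cite{QSD} to obtain a finite constraint together with a method for solving it
at vertices with volume. Finding such states remains an active subject, even
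in abelian models on a fixed graph~\cite{SS}.

The same problem arises in topological $\cal M$ theory~\cite{DGNV}, whose
action is Hitchin's volume functional for a closed three-form in seven
dimensions~\cite{H1,H2}. Smolin~\cite{Smolin} proposed to quantize it with
networks of two-surfaces in place of networks of loops. He left three questions
open.

\begin{itemize}
\item Are the constraints he guessed equivalent to Hitchin's action?
\item Does the uniqueness theorem of LQG~\cite{LOST} hold for surfaces?
\item Does the regulated Hamiltonian constraint have a limit, and does the
limit have solutions?
\end{itemize}

Much is known that bears on the first question. Hitchin~\cite{H2} wrote the
field equations, at unit lapse and zero shift, as a Hamiltonian flow. This flow
is discussed canonically in \cite{DGNV} and extended to indefinite signature in
\cite{CLSS}. Krasnov~\cite{Krasnov} performed the $6+1$ split of a related
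theory with a Chern-Simons term. On the quantum side, later
work~\cite{AM} takes over the proposal of \cite{Smolin} as it stands, and I know
of no answer to the second or third question.

Here we answer all three. In section 2 we do the Legendre transform, and in
section 3 we correct the count of degrees of freedom. In section 4 we construct
the quantum theory. Two ingredients of the original proposal have to be
changed, namely the sharp fluxes and the fixed background coordinates of the
regulator. In each case we prove that there is an obstruction.

The main results are in section 5, where we solve the Wheeler-DeWitt equation.
The difficulty is that the kinetic term is diagonal on networks and vanishes
away from vertices, while the potential term changes the network and acts at
every point. In a state with volume the two must cancel at the vertices, and
the potential must vanish by itself everywhere else. We give a closed formula
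for states in which this happens.

The limit of the regulated constraint is taken on diffeomorphism invariant
states, as in \cite{RS,QSD}. We do not claim to find all solutions, or to
establish a semiclassical limit.

\section{Hamiltonian form of Hitchin's action}

\subsection{The action and the conjectured constraints}

Let ${\cal M}=R\times\Sigma$, with $\Sigma$ a closed, connected, oriented six
manifold. A closed three-form in a fixed cohomology class can be written
\begin{equation}
\Phi=\Omega+dt\wedge B,\qquad \Omega=\Omega^0+d\beta,\qquad
B=\dot\beta-d\beta_0 ,
\end{equation}
where $\beta$ and $\beta_0$ are a two-form and a one-form on $\Sigma$. The
densitized metric and the action are
\begin{equation}
\tilde h_{ab}\,dt\wedge d^6y=\tfrac16\, i_a\Phi\wedge i_b\Phi\wedge\Phi,
\qquad I=3c\int(\det\tilde h)^{1/9}\,dt\,d^6y .
\end{equation}
Here $c\neq0$ is a constant, and odd roots are taken real. The form $\Phi$ is
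{\it stable} if $\det\tilde h\neq0$. We call it {\it regular} if, in addition,
the slices of constant $t$ are nowhere null. In Riemannian signature the second
condition is automatic.

On $\Sigma$ we define
\begin{equation}
i_i\Omega\wedge\Omega=\kappa_i^{\ j}\,i_j d^6y,\qquad
\lambda(\Omega)=\tfrac16\,\kappa_i^{\ j}\kappa_j^{\ i}.
\label{kappa}
\end{equation}
We use the following facts from \cite{H1}. At a point where $\lambda\neq0$
there is a complex basis of covectors in which
\begin{equation}
\Omega=dy^{123}+dy^{456},\qquad \lambda=1 .
\label{normal}
\end{equation}
A real $\Omega$ defines an almost complex structure when $\lambda<0$ in a real
basis.

The momentum of $\beta$ is a four-form $\rho$, or equivalently the densitized
bivector given by $\pi^{ij}d^6y=dy^i\wedge dy^j\wedge\rho$. We write
$\Pf\pi=\frac1{48}\epsilon_{ijklmn}\pi^{ij}\pi^{kl}\pi^{mn}$, and similarly for
two-forms. The conjecture of \cite{Smolin} is that $I$ is equivalent to
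\begin{equation}
I^H=\int dt\int_\Sigma\left(B\wedge\rho-i_v\Omega\wedge\rho-N\HH\,d^6y\right),
\qquad \HH=\Pf\pi+\frac{c^3}{4}\lambda .
\end{equation}
The multipliers $\beta_0$, $v$ and $N$ impose the Gauss law $d\rho=0$, the
diffeomorphism constraint ${\cal D}_i=\Omega_{ijk}\pi^{jk}=0$, and $\HH=0$.
These constraints are first class~\cite{Smolin}. In the notation of that paper
${\cal K}=48\Pf\pi$ and ${\cal V}=864\lambda$, so its constant $a$ is
$-c^3/72$. Thus $a$ only records the normalization of the action.

\subsection{The Legendre transform}

\result{1}{Where $\lambda\neq0$ and $N\neq0$, the equations obtained by varying
$\rho,v,N$ in $I^H$ imply that $\Phi$ is regular. For regular $\Phi$ they have
exactly one solution, and substituting it turns $I^H$ into $I$. On these
domains the two actions therefore have the same critical points.}

The calculation is pointwise. Suppose $\lambda\neq0$ and use the basis
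(\ref{normal}). Give a form bidegree $(r,s)$ if it has $r$ indices in
$\{1,2,3\}$ and $s$ in $\{4,5,6\}$. The forms $i_v\Omega$ fill out bidegrees
$(2,0)$ and $(0,2)$, and the kernel of $\wedge\,\Omega$ on two-forms is bidegree
$(1,1)$. So there is a unique decomposition
\begin{equation}
B=i_v\Omega+B_\perp,\qquad B_\perp\wedge\Omega=0 ,
\label{split}
\end{equation}
which is real by uniqueness.

The substitution $dy^i\to dy^i-v^i dt$ is unimodular, fixes $dt$, and removes
$i_v\Omega$ from $\Phi$. Using $SL(3)\times SL(3)$ we may then take
$B_\perp=b_1dy^{14}+b_2dy^{25}+b_3dy^{36}$, for which
$\Pf B_\perp=-b_1b_2b_3$. Now $\Phi$ is invariant under $dy^i\to s_idy^i$,
$dy^{i+3}\to s_i^{-1}dy^{i+3}$ with $s_1s_2s_3=1$. Hence only $\tilde h_{00}$
and $\tilde h_{i,i+3}$ can be non-zero. From $i_0\Phi=B_\perp$ and
\begin{equation}
i_1\Phi\wedge i_4\Phi=dy^{2356}+b_1\,dt\wedge(dy^{123}-dy^{456})
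\end{equation}
we find $\tilde h_{00}=\Pf B_\perp$ and $\tilde h_{i,i+3}=b_i/2$. This gives
\begin{equation}
\det\tilde h=\left(-\tfrac14\lambda\Pf B_\perp\right)^3,\qquad
\tilde h^{00}=-\tfrac14\lambda\,(\det\tilde h)^{-1/3}.
\label{det}
\end{equation}
The two sides of each equation have the same density weight, so the equations
hold in every basis. An equivalent formula for the volume, based on a
decomposition of $\Omega$ rather than $B$, is eq.~(31) of \cite{Krasnov}.
The second equation extends by continuity to all stable $\Phi$. It follows that
$\Phi$ is regular exactly when $\lambda\neq0$ and $\Pf B_\perp\neq0$.

The Lagrangian is thus $L=3c(-\lambda\Pf B_\perp/4)^{1/3}$. Since
$i_u\Omega\wedge B_\perp^2=0$ for every $u$, by bidegree, its variation with
respect to $B$ is $\delta L\,d^6y=\delta B\wedge\rho$, with
\begin{equation}
\rho=\frac{L}{3\Pf B_\perp}\,\frac{B_\perp^2}{2}.
\label{mom}
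\end{equation}

To invert this, define the two-form $\omega$ by
$\omega_{ij}=\partial\Pf\pi/\partial\pi^{ij}$ for $i<j$. In a Darboux basis one
reads off
\begin{gather}
\tfrac12\omega^2=(\Pf\pi)\rho,\qquad \Pf\omega=(\Pf\pi)^2, \label{id1}\\
\rho=\tfrac s2 F^2\ \Longrightarrow\ \Pf\pi=s^3(\Pf F)^2,\quad
\omega=s^2(\Pf F)F . \label{id2}
\end{gather}
The equations of $\rho,v,N$ in $I^H$ are
\begin{equation}
B=i_v\Omega+N\omega,\qquad {\cal D}_i=0,\qquad \HH=0 .
\label{aux}
\end{equation}

Let $\Phi$ be regular and define $\rho$ by (\ref{mom}). Then ${\cal D}_i=0$ by
bidegree. By (\ref{id2}), $\Pf\pi=-c^3\lambda/4$ and $\omega$ is a non-zero
multiple of $B_\perp$. So (\ref{aux}) has a solution, which depends smoothly on
$\Phi$.

Conversely, take any solution of (\ref{aux}) with $\lambda\neq0$. The
constraint ${\cal D}_i=0$ says that $\pi^{ij}$ vanishes when $i$ and $j$ lie in
the same triple. The same is then true of $\omega_{ij}$, so the first equation
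of (\ref{aux}) is the decomposition (\ref{split}), with $B_\perp=N\omega$. As
$\Pf\pi\neq0$, the form $\Phi$ is regular exactly when $N\neq0$. In that case
(\ref{id1}) and $\HH=0$ give $L=3N\Pf\pi$, and the right side of (\ref{mom}) is
\begin{equation}
\frac{N\Pf\pi}{N^3(\Pf\pi)^2}\;N^2(\Pf\pi)\,\rho=\rho .
\end{equation}
Hence $\rho$, $v$ and $N$ are determined by $\Phi$. Finally (\ref{mom}) gives
$B\wedge\rho=L\,d^6y$, so $I^H$ reduces to $I$. This proves Result 1.

\section{The number of degrees of freedom}

In \cite{Smolin} thirteen constraints are subtracted from fifteen canonical
pairs, leaving two. However, the six Gauss constraints obey the identity
$d(d\rho)=0$, so only five are independent. The count is therefore
\begin{equation}
15-5-6-1=3 .
\end{equation}
This number is not new. It agrees with Bryant's result that local $G_2$ metrics
depend on six functions of six variables~\cite{Bryant}, and with the count for
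the related theory in \cite{Krasnov}.

\section{Quantization}

We follow the three steps listed in \cite{Smolin}. We represent an algebra of
surface observables, pass to diffeomorphism invariant states, and construct the
Hamiltonian constraint on them. All diffeomorphisms and charts are smooth and
preserve orientation.

\subsection{Surfaces and fluxes}

Let $Z$ be the group of piecewise smooth integer two-cycles in $\Sigma$. Two
cycles are identified if every two-form has the same integral over both. We
regard $\beta$ as a $U(1)$ two-form gauge field with curvature $e\Omega$, where
$e$ is a unit of charge and the periods of $e\Omega$ are quantized accordingly.
Its holonomies $T[S]$, for $S\in Z$, satisfy
$T[\partial C]=\exp(ie\int_C\Omega)$.

In \cite{Smolin} the conjugate variable is the flux of $\rho$ through a
four-surface $A$. Its bracket with $T[S]$ is proportional to $Int[S,A]\,T[S]$,
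where $Int$ is the intersection number. By the Leibniz rule, $Int$ must be
additive in $S$. This cannot be arranged covariantly.

\result{2}{Let $A$ be a flat four-disc in a chart. No additive real function on
$Z$ both extends the transverse intersection number with $A$ and is invariant
under the diffeomorphisms that fix $A$ pointwise.}

To see this, let $A$ be the unit disc in the plane $y^1=y^2=0$, and let $J$ be
the segment $[0,2]$ of the $y^3$ axis. For a positively oriented triangle
$\Delta$ in the $(y^1,y^2)$ plane, let $f(\Delta)$ be the value of the supposed
function on $\partial(\Delta\times J)$.

Any two triangles with a corner at the origin are related by $GL^+(2)$. This
group is connected, and its generators vanish on $A$ and can be cut off far
away. So $f$ has the same value on all such triangles. Each is the sum of two
others, so the value is zero. A triangle with the origin in its interior is the
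sum of three of them, and so also has $f=0$. But its cycle meets $A$
transversally in one point, so $f=\pm1$, which is a contradiction.

The problem does not arise in LQG, where the flux surfaces have codimension
one. We avoid it by smearing with smooth real two-forms $b$, setting
$\Pi[b]=\int b\wedge\rho$. The quantum algebra $\cal A$ is generated by
commuting hermitian elements $\Pi[b]$, linear in $b$, and unitary elements
$T[S]$, with
\begin{equation}
T[S]\,T[S']=T[S+S'],\qquad
[\Pi[b],T[S]]=\hbar e\Big(\int_Sb\Big)T[S] .
\label{alg}
\end{equation}
It acts on the finite linear combinations of basis vectors of
$H^{kin}=\ell^2(Z)$ by
\begin{equation}
T[S]|\Gamma\rangle=|\Gamma+S\rangle,\qquad
\Pi[b]|\Gamma\rangle=\hbar e\Big(\int_\Gamma b\Big)|\Gamma\rangle .
\label{rep}
\end{equation}
Diffeomorphisms permute the basis and fix $|0\rangle$. The Gauss law holds
because each $\Gamma$ is a cycle.

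\subsection{Uniqueness of the representation}

\result{3}{The algebra $\cal A$ has exactly one diffeomorphism invariant state,
namely the expectation value in $|0\rangle$. No continuity is assumed.}

We adapt the shear argument of \cite{LOST}; see also \cite{Fleischhack}. Let
$\langle\,\cdot\,\rangle$ be an invariant state. Then
$(b,b')=\langle\Pi[b]\Pi[b']\rangle$ is an invariant, symmetric, non-negative
bilinear form.

Take $b=f\,dy^1\wedge dy^2$, with $f$ compactly supported in a chart. Let $\eta$
be compactly supported in the chart and equal to one on the support of $f$, and
put $b'=\eta\,y^3dy^1\wedge dy^2$. For small $s$ the map $y^3\to y^3+sf(y)$ is a
diffeomorphism, and it pulls $b'$ back to $b'+sb$. Thus $(b'+sb,b'+sb)$ does
not depend on $s$, which forces $(b,b)=0$.

Every two-form is a finite sum of forms of this kind. By the Schwarz
inequality, $\langle x\,\Pi[b]\rangle=\langle\Pi[b]\,x\rangle=0$ for all $b$ and
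all $x\in\cal A$. Then (\ref{alg}) gives $(\int_Sb)\langle T[S]\rangle=0$ for
all $b$, so $\langle T[S]\rangle=0$ unless $S=0$. Every element of $\cal A$ can
be ordered with its fluxes on the right, so the state is determined.

\subsection{Networks}

A chart centered at $p$ is {\it adapted} to $\Gamma\in Z$ if, near $p$,
\begin{equation}
\Gamma=\sum_{i<j}n^{ij}P_{ij},
\label{cone}
\end{equation}
where $P_{ij}$ are the oriented coordinate planes and $n$ is an antisymmetric
integer matrix. We call $\Gamma$ a {\it network} if there is an adapted chart
at every point. In other words, the surfaces are smooth and have normal
crossings. We need the following terms.

\begin{itemize}
\item The planes with $n^{ij}\neq0$ are the {\it branches} at $p$. They fit
together into a closed surface immersed in $\Sigma$, whose connected components
are the {\it sheets}. Each sheet is oriented so that its multiplicity is
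positive.

\item A sheet of genus zero is a {\it bubble}. The sum of the other sheets,
with their multiplicities, is the {\it core} $\Gamma^\circ$.

\item A {\it triple point} is a point where three branches have tangent planes
spanning the tangent space.

\item We put $k_p=\Pf n$. This is the sum, over such spanning triples, of the
product of the three multiplicities and the orientation sign, so it does not
depend on the chart. If $k_p\neq0$ we call $p$ a {\it vertex}.
\end{itemize}

Vertices are triple points, and these are isolated. As the counterpart of the
volume $\int|\Pf\pi|^{1/2}$ we take the diagonal operator with eigenvalues
$\sum_p|k_p|^{1/2}$, in units of $|\hbar e|^{3/2}$.

An {\it invariant wavefunction} is a function $\Psi$ on diffeomorphism classes
of networks. We extend it by zero to the rest of $Z$, and linearly to finite
sums of basis vectors. The wavefunctions that are square summable over classes
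form the Hilbert space $H^{diffeo}$.

\subsection{The Hamiltonian constraint}

Fix a chart $y$ centered at $p$. Let $\chi\geq0$ be a smooth radial function,
supported in the unit ball, with integral one over each $P_{ij}$. For a triple
of indices $I=ijk$, let $\sigma_I$ be the oriented sphere $|y|=\epsilon$ in the
corresponding three-plane. We define
\begin{equation}
\hat n^{ij}=\frac1{\hbar e}\,
\Pi\big[\epsilon^{-2}\chi(y/\epsilon)\,dy^i\wedge dy^j\big],
\qquad \exp(i\theta_I)=T[\sigma_I].
\end{equation}
Fix an integer $m\geq1$. The arrays $\Theta_I=\sin\theta_I$ and
$\Theta'_I=\frac1m\sin m\theta_I$ are antisymmetric, so they can be put in place
of $\Omega$ in (\ref{kappa}). The regulated constraint is
\begin{equation}
\hat\HH^\epsilon_p=\Pf\hat n-g\,\hat\lambda,\qquad
\hat\lambda=\tfrac16\,\kappa_i^{\ j}(\Theta)\,\kappa_j^{\ i}(\Theta').
\label{Hreg}
\end{equation}
For $m=1$ this is the prescription of \cite{Smolin}, with smeared fluxes and
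with centered spheres in place of boxes. (The contraction with the epsilon
tensor turns the $T-1$ used there into a sine.) The freedom to choose $m$ is the
abelian form of the representation ambiguity of \cite{GR}.

Let $\mu=\int\chi\,d^6y$, and let $\nu$ be the volume of the unit three-ball. On
smooth classical fields, $\hat n\simeq\mu\epsilon^4\pi/\hbar e$ and
$\theta\simeq e\nu\epsilon^3\Omega$ to leading order. Both terms of (\ref{Hreg})
are therefore of order $\epsilon^{12}$. We fix the dimensionless coupling to be
\begin{equation}
g=-\frac{c^3\mu^3}{4\hbar^3e^7\nu^4}.
\label{g}
\end{equation}
Then $(\hbar e/\mu)^3\epsilon^{-12}\hat\HH_p^\epsilon$ tends classically to
$\HH(p)$, for every $m$.

We will need the structure of $\hat\lambda$. There are ten {\it splittings}
$\{I,I^c\}$ of the six indices into two triples. By (\ref{kappa}), a diagonal
entry of $\kappa$ is a sum of ten terms $\pm\Omega_I\Omega_{I^c}$, one for each
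splitting. For $i\neq j$, the entry $\kappa_i^{\ j}$ is a sum of six terms
$\pm\Omega_I\Omega_J$, where $I\neq J$ and both contain $i$ and omit $j$. So a
monomial of $\hat\lambda$ involves four different triples, unless it is
$\Theta_I\Theta'_I\Theta_{I^c}\Theta'_{I^c}$, which has coefficient one. Hence
\begin{equation}
\hat\lambda=\frac1{4m^2}\sum_{\{I,I^c\}}C_I\,C_{I^c}+R,\qquad
C_I=\cos(m-1)\theta_I-\cos(m+1)\theta_I ,
\label{structure}
\end{equation}
where each term of $R$ adds four different spheres, two of them with
multiplicity one. Expanding in exponentials gives a finite sum over cycles
$X=\sum_IX_I\sigma_I$,
\begin{equation}
\hat\lambda=\sum_Xc_X\,T[X],\qquad
\sum_X|c_X|\leq\frac{6\cdot10^2+30\cdot6^2}{6m^2}=\frac{280}{m^2}.
\label{l1}
\end{equation}

When (\ref{Hreg}) acts on a network we use an adapted chart. We take $\epsilon$
so small that (\ref{cone}) holds on a neighborhood of the ball
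$|y|\leq\epsilon$. Then $\hat n=n$, and the kinetic term is $k_p$.

\medskip\noindent{\bf LEMMA 1.} {\it The cycle $\Gamma+X$ is a network. Its
sheets are those of $\Gamma$, together with the spheres $\sigma_I$ that have
$X_I\neq0$. Triple points of $\Gamma$ remain triple points. If $X$ involves only
$\sigma_I$ and $\sigma_{I^c}$, neither sphere contains a triple point of
$\Gamma+X$.}\medskip

Let $x$ lie on one of the spheres, and let $J$ be the set of its non-zero
coordinates. Near $x$ take as coordinates $|y|-\epsilon$, angular coordinates in
$R^J$, and the $y^l$ with $l\notin J$. Every $P_{ij}$ and every $\sigma_I$
through $x$ is a coordinate plane in this chart. The $P_{ij}$ contain the radial
direction and the spheres do not, so the spheres are new sheets, and the old
branches are unchanged. A spanning triple at $x$ can include at most one
$P_{ij}$, since these share the radial direction. It therefore needs two
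spheres, and $\sigma_I$ and $\sigma_{I^c}$ are disjoint. This proves the lemma.

\medskip\noindent{\bf LEMMA 2.} {\it Let $y$ and $y'$ be adapted to $\Gamma$ at
$p$. After a signed permutation of $y'$ with determinant one, there is a
diffeomorphism, supported in any given neighborhood of $p$, which preserves
$\Gamma$ and carries $y'$ to $y$ near $p$.}\medskip

For any set of branches, the number of coordinate vectors tangent to all of them
is the dimension of the intersection of their tangent planes. By inclusion and
exclusion, the number tangent to exactly that set is the same in both charts.
After a permutation, each branch is therefore the same coordinate plane in both
charts, and the transition map $F$ preserves these planes.

The maps $F(sy)/s$ join $F$ to its linear part through germs that preserve the
planes. The matrices that preserve a family of coordinate planes form a block
triangular algebra, which contains the full diagonal blocks. We scale the
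off-diagonal blocks to zero, and then join each diagonal block to a diagonal
matrix of signs. After these signs are absorbed into $y'$, we have a path from
$F$ to the identity. The total signed permutation has determinant one, because
both charts were positively oriented. The vector field generating the path
vanishes at $p$ and is tangent to every branch. Cutting it off gives the
required diffeomorphism, and proves the lemma.

The expression (\ref{Hreg}) is unchanged by signed permutations of determinant
one. A change of $\epsilon$ is effected by a radial diffeomorphism, which
preserves $\Gamma$. We conclude:

\result{4}{For an invariant wavefunction $\Psi$ and a network $\Gamma$, the
number $\Psi(\hat\HH^\epsilon_p\Gamma)$ is independent of small $\epsilon$ and
of the adapted chart.}

We call $\Psi$ a {\it solution} if this number vanishes for every network and
every point $p\in\Sigma$. That is, the Wheeler-DeWitt equation is
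\begin{equation}
k_p(\Gamma)\,\Psi(\Gamma)=g\sum_Xc_X\,\Psi(\Gamma+X).
\label{WdW}
\end{equation}
On a cycle that is not a network the constraint holds automatically, in any
chart. Such a cycle has a point with no adapted chart, and for small $\epsilon$
the spheres miss that point, so $\Psi$ vanishes on every term.

We also obtain an operator on invariant wavefunctions,
\begin{equation}
(\hat H\Psi)(\Gamma)=\sum_{{\rm vertices}\ p}|k_p|^{-1/2}\,
\Psi(\hat\HH^\epsilon_p\Gamma).
\label{Hop}
\end{equation}
It corresponds to $\int\HH\,|\Pf\pi|^{-1/2}$, in which the powers of $\epsilon$
cancel, with the usual convention that the inverse volume is zero away from
vertices. Only finitely many networks can be reached by deleting sheets from a
given one. So $\hat H$ preserves the finitely supported wavefunctions, and is
densely defined on $H^{diffeo}$. It annihilates every solution of (\ref{WdW}).

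\subsection{Why the chart must be adapted}

In \cite{Smolin} the regulating chart is fixed once and for all. On invariant
wavefunctions this amounts to imposing the constraint in every chart, since the
network can be moved instead of the chart. For our centered regulator, this
excludes all states with volume.

\result{5}{Suppose that $\Psi$ is invariant and that
$\Psi(\hat\HH^\epsilon_p\Gamma)\to0$ as $\epsilon\to0$, for every network, point
and chart. Then $\Psi$ vanishes on every network that has a vertex.}

At a vertex $p$, rotate an adapted chart by a generic element of $SO(6)$. As
$\chi$ is radial, $\hat n$ transforms as a bivector, and the kinetic term is
still $k_p$. The rotated three-planes meet the union $P$ of the old coordinate
two-planes only at the origin. So the union $Y$ of the spheres misses $P$.

The translations $u$ for which $Y+u$ meets $P$ form a closed semialgebraic set
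of dimension at most four in $R^6$. Its complement is connected. We can
therefore translate $Y$, without touching $P$, until it is centered at a point
$q$ more than $2\epsilon$ from $P$. For small $\epsilon$ the path stays where
(\ref{cone}) holds, and the motion extends to a diffeomorphism fixing $\Gamma$.

Thus the potential terms at $p$ and $q$ have the same value on $\Psi$. The value
at $q$ is independent of $\epsilon$, and it vanishes, because the kinetic term
vanishes there. What remains at $p$ is $k_p\Psi(\Gamma)=0$.

\section{Solving the Wheeler-DeWitt equation}

\subsection{A product formula}

By Lemma 1 the constraint adds only bubbles, so it never changes the core. We
will leave the dependence on the core free and give each bubble a weight. The
general strategy, of dressing a fixed graph with what the constraint creates, is
that of \cite{QSD}.

Call a network {\it admissible} if each of its bubbles has multiplicity $m+1$
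and contains no triple point. An admissible network has the same vertices as its
core, and agrees with the core near them. In particular the two have the same
volume.

We say that a bubble $\sigma$ {\it surrounds} a vertex $p$ if some sheet of the
core, regarded as an abstract surface, contains an embedded closed disc whose
boundary maps into $\sigma$ and whose interior contains a point mapping to $p$.

At a vertex $p$, call a triple $I$ {\it occupied} if it contains a pair $i,j$
with $n^{ij}\neq0$. Let $s_p$ be the number of splittings in which both triples
are occupied. By Lemma 2 it does not depend on the chart. Since $\Pf n\neq0$, we
may label the axes so that $n^{12}n^{34}n^{56}\neq0$. Four splittings separate
all three of these pairs, and in the other six each triple contains one of them.
Hence $s_p\geq6$.

With a fixed branch of the square root, we define
\begin{equation}
z_p=\sqrt{\frac{4m^2k_p}{g\,s_p}},\qquad
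w(\sigma)=\delta_{m1}+\sum_{p\ {\rm surrounded\ by}\ \sigma}z_p .
\label{weights}
\end{equation}

\result{6}{Let $g\neq0$ and $m\geq1$. Let $\psi$ be any diffeomorphism invariant
function on the networks without bubbles. Define
\begin{equation}
\Psi(\Gamma)=\psi(\Gamma^\circ)\prod_{{\rm bubbles}\ \sigma}w(\sigma)
\label{solution}
\end{equation}
for admissible $\Gamma$, and $\Psi(\Gamma)=0$ otherwise. Then $\Psi$ is
invariant, extends $\psi$, and solves (\ref{WdW}) at every point of every
network.}

The first two properties are clear from the definitions. If $\Gamma$ is not
admissible then, by Lemma 1, neither is any $\Gamma+X$, and both sides of
(\ref{WdW}) vanish. So let $\Gamma$ be admissible, and let $p$ be any point. We
proceed in three steps.

\medskip
{\bf STEP 1:} {\it The terms that contribute.} Each term of $R$ in
(\ref{structure}) creates a bubble of multiplicity one, so $\Psi$ vanishes on it.
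For $m\geq2$, the operator $\cos(m-1)\theta_I$ creates a bubble of multiplicity
$m-1$, and $\Psi$ again vanishes. For $m=1$ it is the identity.

The remaining non-zero cycles are
\begin{equation}
X=X_I\sigma_I+X_{I^c}\sigma_{I^c},\qquad X_I,X_{I^c}\in\{0,\pm(m+1)\}.
\label{shell}
\end{equation}
We call these {\it shells}. By Lemma 1, adding a shell preserves admissibility.
It does not change the core. It does not change the weight of an old bubble
either, since that depends only on the bubble and the core. The weights are
independent of orientation, so $\cos(m+1)\theta_I$ contributes the factor
$w(\sigma_I)$. Therefore
\begin{equation}
\Psi(\hat\lambda\,\Gamma)=\frac{\Psi(\Gamma)}{4m^2}\sum_{\{I,I^c\}}
\big(\delta_{m1}-w(\sigma_I)\big)\big(\delta_{m1}-w(\sigma_{I^c})\big).
\label{key}
\end{equation}

\medskip
{\bf STEP 2:} {\it The weights of the new spheres.} The sphere $\sigma_I$ meets a
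branch $P_{ij}$ in a circle if $i,j\in I$, and in at most two points otherwise.
Different branches are disjoint in the abstract sheets. So the boundary of a
disc as in the definition must be one of these small circles.

Such a circle cuts its sheet into a small disc and a remainder. On a sheet of
the core the remainder has positive genus, so it is not a disc. The small disc
contains $p$, and it contains no vertex other than $p$. It follows that
$w(\sigma_I)=\delta_{m1}+z_p$ if $p$ is a vertex and $I$ is occupied, and that
$w(\sigma_I)=\delta_{m1}$ in all other cases.

\medskip
{\bf STEP 3:} {\it The sum.} If $p$ is not a vertex, every term of (\ref{key})
vanishes, and so does $k_p$. If $p$ is a vertex, exactly $s_p$ terms survive, and
\begin{equation}
g\,\Psi(\hat\lambda\,\Gamma)=\frac{g\,s_pz_p^2}{4m^2}\,\Psi(\Gamma)
=k_p\Psi(\Gamma).
\end{equation}
This is (\ref{WdW}), and Result 6 is proved.

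\medskip
The absence of bubbles puts no restriction on the intersections that a core can
have. Any network becomes a core if we attach a small handle to each bubble, away
from the intersections. Result 6 also shows that the quantum constraints are
consistent in the following sense: together with all their products and
commutators, they impose no relation among the amplitudes of distinct classes of
cores.

\subsection{Normalizable solutions}

The solution (\ref{solution}) allows bubbles in arbitrary positions, and need not
be square summable. We obtain vectors of $H^{diffeo}$ by cutting down its
support.

\result{7}{(a) Let $m\geq2$, and let $\Gamma_0$ be a network without bubbles
whose vertices all satisfy
\begin{equation}
|k_p|\leq\frac{|g|}{28\,m^2}.
\label{small}
\end{equation}
Then there is a solution $\Psi_{\Gamma_0}\in H^{diffeo}$ with
$\Psi_{\Gamma_0}(\Gamma_0)=1$. It is an eigenstate of the volume, with the volume
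of $\Gamma_0$. The solutions belonging to different diffeomorphism classes of
$\Gamma_0$ are orthogonal.

(b) For every $m\geq1$, a solution in $H^{diffeo}$ vanishes on all networks that
have a vertex with $|k_p|>280\,|g|/m^2$.}

To prove (a), fix adapted charts on disjoint small balls around the vertices of
$\Gamma_0$. Add finitely many shells at each vertex, with different radii. Let
$\cal S$ be the set of networks diffeomorphic to those obtained in this way. By
Lemma 1, applied in order of decreasing radius, they are admissible. Let
$\Psi_{\Gamma_0}$ be given by (\ref{solution}) with $\psi=1$ on $\cal S$, and let
it vanish elsewhere.

We must check that the restriction to $\cal S$ preserves (\ref{WdW}). For
$m\geq2$, Steps 1 and 2 show that the equation has non-zero terms only when $p$
is a vertex of an admissible $\Gamma$. These terms involve only $\Gamma$ and the
networks $\Gamma+X$, with $X$ a shell at $p$. So it is enough to show that
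\begin{equation}
\Gamma\in{\cal S}\iff\Gamma+X\in{\cal S}.
\end{equation}
The implication to the left holds because $\cal S$ is closed under deleting
bubbles. For the other, move $\Gamma$ to its standard form, so that $p$ is a
vertex of $\Gamma_0$. By Lemma 2 we may take $X$ to be a shell in the fixed chart
at $p$, with a radius smaller than all those present. Then $\Gamma+X\in\cal S$.

We now estimate the norm. The radii can be changed by radial diffeomorphisms, so
a class in $\cal S$ is determined by an ordered list of shells at each vertex.
There are $40$ shells with one sphere and $40$ with two. By Step 2, each sphere at
$p$ has weight $z_p$ or $0$. Summing over lists counts every class at least once,
so
\begin{equation}
\|\Psi_{\Gamma_0}\|^2\leq\prod_p\ \sum_{l=0}^\infty
\left(40|z_p|^2+40|z_p|^4\right)^l .
\label{norm}
\end{equation}
From (\ref{small}) and $s_p\geq6$ we have $|z_p|^2\leq1/42$. The ratio of each
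series is then at most $1720/1764$, and the norm is finite. Every network in
$\cal S$ is admissible and has a core diffeomorphic to $\Gamma_0$. This gives the
statements on volume and orthogonality.

To prove (b), fix an integer $k$ with $|k|>280|g|/m^2$. Let $M$ be the supremum
of $|\Psi|$ over the networks that have a vertex with $k_p=k$. It is finite,
since $\Psi$ is square summable. Adding $X$ leaves that vertex unchanged, so
(\ref{WdW}) and (\ref{l1}) give $|k|M\leq280|g|M/m^2$. Hence $M=0$.

\subsection{States with volume}

It remains to exhibit networks that satisfy (\ref{small}) and have vertices. In
$S^6\subset R^7$, with coordinates $x^0,\dots,x^6$, take the great two-spheres in
the three-planes $012$, $034$ and $056$. Give them coefficients $k$, $1$ and $1$.
They meet only at the two poles $x^0=\pm1$, and we orient them so that $k_p=k$ at
one pole. The half turn in the $01$ plane exchanges the poles and reverses exactly
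two of the spheres, so $k_p=k$ at the other pole too.

Now delete a point off the spheres, embed the rest of $S^6$ as a ball in $\Sigma$,
and attach handles to each sphere. This gives a network without bubbles, with two
vertices of any prescribed value $k\neq0$. Varying the genus gives infinitely many
classes, and disjoint copies give arbitrarily large volume. Result 7 then has the
following consequences, on every $\Sigma$.

\begin{itemize}
\item If $m\geq2$ and $|g|\geq28m^2$, the normalizable solutions include
infinitely many orthogonal states of positive volume, and the volume is unbounded
on them. By (\ref{g}), any given core satisfies (\ref{small}) once $\hbar$ is small
enough, with $c$ and $e$ held fixed.

\item If $|g|<m^2/280$, every normalizable solution has zero volume.
\end{itemize}

For $m=1$ the solutions (\ref{solution}) are not normalizable, because an isolated
bubble has weight one. But the operator (\ref{Hop}) involves only the vertices, and
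its kernel does contain normalizable states with volume. To see this, omit the term
$\delta_{m1}$ from $w$ in (\ref{weights}), and treat $z_p$ as an unknown. Equation
(\ref{key}) still holds, so the constraint at a vertex reads
\begin{equation}
\frac{k_p}{g}=\frac14\sum_{\{I,I^c\}}(1-w_I)(1-w_{I^c}),
\end{equation}
where $w_I=z_p$ if $I$ is occupied, and $w_I=0$ otherwise. As $s_p\geq6$, the right
side is less than $13/6$ at $z_p=1/7$, and greater than $17/6$ at $z_p=-1/7$. It is
strictly decreasing in between. So if $13/6\leq k_p/g\leq17/6$ there is a unique
real root with $|z_p|\leq1/7$. The restriction to $\cal S$ works as before, and
(\ref{norm}) converges. An integer $k_p$ in this range exists whenever
$|g|\geq3/2$.

\section{Conclusions}

The constraints conjectured in \cite{Smolin} are those of Hitchin's action. Once
the fluxes are smeared, diffeomorphism invariance singles out one cyclic
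representation. The Hamiltonian constraint has a limit in that representation, and
the limit has explicit solutions in which the kinetic and potential terms are both
non-zero and cancel. For $m\geq2$ and $|g|\geq28m^2$, infinitely many of them are
normalizable. This completes the three steps of the program of \cite{Smolin}, on
networks with normal crossings.

The solutions also bear on a question raised at the end of that paper, which is
whether the condition $\lambda<0$ survives quantization. At a vertex of a solution,
$\hat\lambda$ takes the value $k_p/g$. The examples of section 5.3 realize either
sign, and their disjoint unions realize both signs in one state. So the
constraints do not enforce the condition. It can be imposed at the vertices, by
keeping only the cores that have $k_p/g<0$ at each of them.

Several things have not been shown. We have not classified the solutions, and we do
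not know whether, for $m=1$, equation (\ref{WdW}) has normalizable solutions when it
is imposed at all points. The solutions depend on $m$, and so does the bound on
$|k_p|$, which is of order $|g|/m^2$. The constraints are consistent on invariant
wavefunctions, but we have not represented their algebra off shell, as has been done
for Euclidean LQG in \cite{Varadarajan}. The limits of the weaker test are explained
in \cite{LM}. Finally, we have not shown that these states reproduce the three
classical modes around a $G_2$ metric. That would be needed before they could be
compared with the topological string wavefunctions of \cite{DGNV}.

\end{document}
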